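\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\Ap}{\mathrm{Ap}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Generalized Wilf Conjecture and multiplicity vectors]{The Generalized Wilf Conjecture for Frobenius semigroups with a multiplicity vector}
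\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a numerical semigroup other than $\N$, the holes have a greatest element, and so do the fundamental holes. For every $d\geq 2$ we prove the Generalized Wilf Conjecture $e(S)n(S)\geq d\,c(S)$ for all generalized numerical semigroups $S\subseteq\N^d$ with these two properties, and we determine all cases of equality. The same inequality for $d=1$ is Wilf's conjecture, which we do not prove. The main tool is a sharp weighted form of Wilf's inequality along each coordinate axis. We also show that every Frobenius generalized numerical semigroup in dimension $d\geq 2$ satisfies $2e(S)n(S)\geq c(S)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S\subsetneq\N$ be a numerical semigroup. Write $e(S)$ for its number of minimal generators, $F(S)$ for its largest hole, and $n(S)$ for the number of its elements below $F(S)$. Wilf \cite{Wilf} asked whether $e(S)n(S)\geq F(S)+1$ always holds. The answer is positive when $e(S)\leq 3$ \cite{FGH}, and when $F(S)+1$ is at most three times the multiplicity \cite{Eliahou}. Zhai \cite{Zhai} proved an asymptotic form for fixed $e(S)$. A recent preprint of Svoray \cite{Svoray} settles $e(S)=4$ and shows that there are at most finitely many exceptions. See \cite{Delgado} for a survey.

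A \emph{generalized numerical semigroup} (GNS) is a submonoid $S\subseteq\N^d$ whose set of holes $H(S)=\N^d\setminus S$ is finite. We order $\N^d$ coordinatewise. Let $G(S)$ be the set of minimal generators of $S$, and put
\begin{align*}
C(S)&=\{\bx\in\N^d\mid \bx\leq\mathbf h\text{ for some }\mathbf h\in H(S)\}, & N(S)&=S\cap C(S),\\
M(S)&=\{\bx\in\N^d\mid \text{no nonzero }\bs\in S\text{ has }\bs\leq\bx\}.
\end{align*}
The nonzero elements of $M(S)$ are the \emph{fundamental holes}. The cardinalities of $G(S)$, $C(S)$, $N(S)$ and $M(S)$ are denoted $e(S)$, $c(S)$, $n(S)$ and $m(S)$.

Cisto, DiPasquale, Failla, Flores, Peterson and Utano \cite{CDFFPU} proposed the \emph{Generalized Wilf Conjecture}
\[
e(S)\,n(S)\geq d\,c(S).
\]
They first state it for \emph{Frobenius} GNS, those in which $H(S)$ has a greatest element \cite[Conjecture 1.8]{CDFFPU}. They prove it for irreducible semigroups and for $n(S)=1$, and show that thickening preserves it. Further families are treated in \cite{BCD,CN}.

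Two features come for free when $d=1$. The set $H(S)$ has a greatest element, which defines the Frobenius number. The set $M(S)$ also has a greatest element, which is one less than the multiplicity. Our main result is that in every higher dimension these two features imply the conjecture.

\begin{thmA}
Let $d\geq 2$, and let $S\subseteq\N^d$ be a GNS such that $H(S)$ and $M(S)$ each have a greatest element. Then
\[
e(S)\,n(S)\geq d\,c(S).
\]
Equality holds if and only if there are positive integers $m_i,c_i$, with $m_i$ dividing $c_i$, such that
\[
S=(m_1\N\times\cdots\times m_d\N)\cup\{\bx\in\N^d\mid x_i\geq c_i\text{ for some }i\}.
\]
\end{thmA}

No bound is assumed on the number of generators, the multiplicity or the conductor. Without the hypothesis on $M(S)$ we do not obtain the conjectured factor $d$, but we do obtain a constant independent of the dimension.

\begin{thmB}
If $d\geq 2$ and $S\subseteq\N^d$ is a Frobenius GNS, then $2e(S)n(S)\geq c(S)$.
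\end{thmB}

Section 1 describes the semigroups of Theorem A. In Section 2 we attach an Ap\'ery set to each axis and adapt a summation argument of Zhai. Section 3 proves a weighted Wilf inequality along each axis, and Section 4 combines these inequalities to prove Theorem A. Theorem B is proved in Section 5. The last two sections compare our results with earlier ones and discuss the size of $e(S)n(S)-d\,c(S)$.

\section{Frobenius semigroups and multiplicity vectors}

Let $\be_1,\dots,\be_d$ be the standard basis. The coordinates of $\bx$ are written $x_1,\dots,x_d$. For a GNS $S$, let $m_i$ be the least positive integer with $m_i\be_i\in S$, and put
\[
B=\{\br\in\N^d\mid r_i<m_i\text{ for all }i\}.
\]

\begin{lemma}\label{lem:box}
The following are equivalent:
\begin{enumerate}
\item $M(S)$ has a greatest element;
\item $M(S)=B$;
\item $S\cap B=\{\bo\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
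The set $M(S)$ is closed downwards, lies in $B$, and contains every $(m_i-1)\be_i$. So its greatest element can only be $(m_1-1,\dots,m_d-1)$, and (1) is equivalent to (2). Since $B$ is closed downwards, (2) is equivalent to (3).
\end{proof}

\begin{defn}
If these conditions hold, we say that $S$ \emph{has multiplicity vector} $(m_1,\dots,m_d)$. In that case $m(S)=m_1\cdots m_d$.
\end{defn}

If $S$ is Frobenius with greatest hole $\bff$, we put $c_i=f_i+1$. Then
\[
C(S)=\{\bx\in\N^d\mid x_i<c_i\text{ for all }i\},\qquad c(S)=c_1\cdots c_d,\qquad m_i\leq c_i.
\]

\begin{exa}\label{ex:main}
Choose positive integers $m_1,\dots,m_d$, any set $A\subseteq\N^d\setminus B$ containing all the $m_i\be_i$, and any $\bff\notin\langle A\rangle$ with $f_i\geq m_i-1$ for all $i$. Then
\[
S=\langle A\rangle\cup\{\bx\in\N^d\mid\bx\not\leq\bff\}
\]
is a Frobenius GNS with a multiplicity vector, and all of them arise in this way. For instance, $A=\{(3,0),(4,0),(0,2)\}$ and $\bff=(5,1)$ give multiplicity vector $(3,2)$, with $c(S)=12$ and $N(S)=\{(0,0),(3,0),(4,0)\}$.
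\end{exa}

From here to the end of Section 4, $S$ is a Frobenius GNS with a multiplicity vector. We split $C(S)$ into residue classes modulo $(m_1,\dots,m_d)$.

\begin{defn}\label{def:classes}
For $\br\in B$ and $1\leq i\leq d$, put
\begin{itemize}
\item $\kappa_i(\br)=\lceil (c_i-r_i)/m_i\rceil$ and $\kappa(\br)=\kappa_1(\br)\cdots\kappa_d(\br)$;
\item $\zeta_i(\br)=\min\{z\in\N\mid \br+zm_i\be_i\in S\}$.
\end{itemize}
\end{defn}

Note that $\kappa_i(\br)\geq1$ and $0\leq\zeta_i(\br)\leq\kappa_i(\br)$.

\begin{lemma}\label{lem:classes}
We have $\sum_{\br\in B}\kappa(\br)=c(S)$ and
\[
n(S)\geq\sum_{\br\in B}\kappa(\br)\Bigl(1-\prod_{i=1}^d\frac{\zeta_i(\br)}{\kappa_i(\br)}\Bigr).
\]
\end{lemma}

\begin{proof}
The points of $C(S)$ in the class of $\br$ are the $\kappa(\br)$ points $\br+\sum_i z_im_i\be_i$ with $0\leq z_i<\kappa_i(\br)$. Every $m_j\be_j$ is in $S$, so such a point is in $S$ as soon as $z_i\geq\zeta_i(\br)$ for one index $i$. Hence the class contains at most $\prod_i\zeta_i(\br)$ holes.
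\end{proof}

\section{Ap\'ery sets along the axes}

\begin{defn}
The \emph{Ap\'ery set along the $i$-th axis} is
\[
\Ap_i=\{\bw\in S\mid \bw-m_i\be_i\notin S\text{ and }w_j<m_j\text{ for all }j\neq i\}.
\]
We put $\nu_i=1+|G(S)\cap\Ap_i|$.
\end{defn}

The map $\br\mapsto\br+\zeta_i(\br)m_i\be_i$ is a bijection from $B$ to $\Ap_i$. Through it we regard $\kappa_1,\dots,\kappa_d$ and $\zeta_i$ as functions on $\Ap_i$.

\begin{lemma}\label{lem:apery}
The following hold.
\begin{enumerate}
\item Every nonzero $\bw\in\Ap_i$ has $m_i\leq w_i<c_i+m_i$.
\item If $\bs,\bs'\in S$ and $\bs+\bs'\in\Ap_i$, then $\bs\in\Ap_i$.
\item $\nu_1+\cdots+\nu_d\leq e(S)$.
\item If $\Ap_i\cap C(S)=\{\bo\}$, then $\nu_i=m(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lower bound holds because $S\cap B=\{\bo\}$. The upper bound holds because $\bw-m_i\be_i\notin S$.

(2) We have $\bs\leq\bs+\bs'$. If $\bs-m_i\be_i$ were in $S$, then $\bs+\bs'-m_i\be_i$ would be too.

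(3) The set $\{m_i\be_i\}\cup(G(S)\cap\Ap_i)$ consists of $\nu_i$ minimal generators. By (1), for each of its elements $\ba$, the index $i$ is the only $j$ with $a_j\geq m_j$. So these $d$ sets are disjoint.

(4) A sum of two nonzero elements of $\Ap_i$ now has $i$-th coordinate at least $2c_i\geq c_i+m_i$. By (1) and (2), all $m(S)-1$ nonzero elements of $\Ap_i$ are minimal generators.
\end{proof}

\begin{exa}
For the semigroup at the end of Example~\ref{ex:main},
\begin{align*}
\Ap_1&=\{(0,0),(4,0),(8,0),(6,1),(7,1),(8,1)\},\\
\Ap_2&=\{(0,0),(1,2),(2,2),(0,3),(1,3),(2,3)\}.
\end{align*}
Here $\nu_1=5$, $\nu_2=6$ and $e(S)=11$.
\end{exa}

Fix $i$ for the rest of this section and the next. Following Zhai \cite{Zhai}, order $G(S)\cap\Ap_i$ and choose for each $\bw\in\Ap_i$ the factorization into minimal generators whose vector of multiplicities is lexicographically least. We call it the \emph{standard factorization}. Deleting a summand $\ba$ from it leaves the standard factorization of $\bw-\ba$, since a smaller factorization of $\bw-\ba$ would give a smaller one of $\bw$.

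Let $\bw=\ba^1+\cdots+\ba^\ell$ be the standard factorization, with repetitions allowed. For a real function $\varphi$ on $\Ap_i$, put
\[
\Delta\varphi(\bw)=\sum_{j=1}^{\ell}\bigl(\varphi(\bw-\ba^j)-\varphi(\bw)\bigr),
\qquad
\tau(\bw)=\prod_{j\neq i}\kappa_j(\bw).
\]
The weight $\tau(\bw)$ depends only on the coordinates $w_j$ with $j\neq i$, and it is non-increasing in each of them.

The next lemma is a weighted version of the summation along coordinate lines that underlies Zhai's inequality. For numerical semigroups, the corresponding identity for an arbitrary function is \cite[Lemma 2.6]{Svoray}.

\begin{lemma}\label{lem:sum}
If $\varphi\geq0$, then
\[
\sum_{\bw\in\Ap_i}\tau(\bw)\bigl(\varphi(\bw)+\Delta\varphi(\bw)\bigr)\leq\nu_i\sum_{\bw\in\Ap_i}\tau(\bw)\varphi(\bw).
\]
\end{lemma}

\begin{proof}
Fix $\ba\in G(S)\cap\Ap_i$. By the deletion property, $\Ap_i$ is a disjoint union of strings $\bv,\bv+\ba,\dots,\bv+L\ba$, where $\ba$ occurs exactly $l$ times in the standard factorization of $\bv+l\ba$. Write $\tau_l$ and $\varphi_l$ for the values at $\bv+l\ba$.

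On this string, the deletions of $\ba$ contribute to $\sum\tau\,\Delta\varphi$ the amount
\[
\sum_{l=1}^L l\tau_l(\varphi_{l-1}-\varphi_l)
\leq\sum_{l=1}^L l(\tau_{l-1}\varphi_{l-1}-\tau_l\varphi_l)
=\sum_{l=0}^{L-1}\tau_l\varphi_l-L\tau_L\varphi_L .
\]
So each of the $\nu_i-1$ generators $\ba$ contributes at most $\sum\tau\varphi$ in total.
\end{proof}

We also need the following functions on $\Ap_i$:
\[
\beta(\bw)=\Bigl\lceil\frac{c_i-w_i}{m_i}\Bigr\rceil,\qquad
t(\bw)=w_i+\beta(\bw)m_i-c_i,\qquad
\Phi(\bw)=\Bigl\lceil\frac{c_i-t(\bw)}{m_i}\Bigr\rceil .
\]
Thus $\beta=\kappa_i-\zeta_i\geq 0$ and $0\leq t<m_i$. For $d=1$, $\beta$ is the depth function used by Eliahou \cite{EliahouGraph}.

Put $q=\lceil c_i/m_i\rceil$ and $p=q-1$. Both $\kappa_i$ and $\Phi$ take values in $\{p,q\}$. We have $\beta(\bo)=q$, while $\beta(\bw)\leq p$ for $\bw\neq\bo$. Also, $\beta(\bw)\geq1$ exactly when $\bw\in C(S)$.

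\begin{lemma}\label{lem:round}
We have $\sum_{\bw\in\Ap_i}\tau(\bw)\Phi(\bw)=c(S)$. Moreover, let $\bw=\ba^1+\cdots+\ba^\ell$ be a standard factorization, and put $b_j=\beta(\bw-\ba^j)-\beta(\bw)$. Then
\[
b_j=\Bigl\lceil \frac{a^j_i-t(\bw)}{m_i}\Bigr\rceil\geq1,
\]
and if $\ell\geq2$, then
\[
\sum_{j=1}^\ell(b_j+1)\geq\Phi(\bw)-\beta(\bw)+2.
\]
\end{lemma}

\begin{proof}
Fix the coordinates $w_j$ with $j\neq i$. Then $t(\bw)$ takes each of the values $0,\dots,m_i-1$ once, and $\sum_{t=0}^{m_i-1}\lceil(c_i-t)/m_i\rceil=c_i$. The sum of $\tau$ over all choices of the fixed coordinates is $\prod_{j\neq i}c_j$. This proves the first claim.

The formula for $b_j$ follows from $c_i-w_i=\beta m_i-t$, and $b_j\geq1$ because $a^j_i\geq m_i>t$. The formula gives $a^j_i\leq b_jm_i+t$. Summing over $j$,
\[
c_i+t-\beta m_i=w_i\leq m_i\sum_j b_j+\ell t.
\]
For $\ell\geq2$ it follows that $c_i-t\leq m_i(\beta+\sum_jb_j+\ell-2)$, which gives the last claim.
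\end{proof}

\section{A weighted Wilf inequality}

Define
\[
W_i=\sum_{\br\in B}\kappa(\br)\Bigl(1-\frac{\zeta_i(\br)^2}{\kappa_i(\br)^2}\Bigr).
\]
For $d=1$, replacing the squares by first powers would turn $W_1$ into $n(S)$, and the next proposition into Wilf's conjecture. With the squares, a class of small depth is counted almost twice. This pays for the rounding in Lemma~\ref{lem:round}.

\begin{prop}\label{prop:weighted}
We have $\nu_iW_i\geq c(S)$. The inequality is strict unless $\Ap_i\cap C(S)=\{\bo\}$.
\end{prop}

\begin{proof}
If $\Ap_i\cap C(S)=\{\bo\}$, then $\nu_i=m(S)$ and $W_i\geq\kappa(\bo)\geq c(S)/m(S)$, so we are done.

Assume from now on that some nonzero element of $\Ap_i$ lies in $C(S)$. Any summand of its standard factorization is a generator $\ba^*\in G(S)\cap\Ap_i$ with $\beta(\ba^*)\geq1$. In particular $p\geq1$ and $\nu_i\geq2$.

We have $W_i=\sum_{\Ap_i}\tau\Psi$, where
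\[
\Psi=\kappa_i-\frac{\zeta_i^2}{\kappa_i}=\beta\Bigl(2-\frac{\beta}{\kappa_i}\Bigr).
\]
We compare $\Psi$ with the non-negative function
\[
\varphi=\begin{cases}
\beta(2p-1-\beta)/p&\text{if }\beta\leq p-1,\\
\beta&\text{if }\beta\in\{p,q\}.
\end{cases}
\]
Since $\kappa_i\geq p$,
\begin{equation}\label{eq:gap}
\Psi-\varphi\geq\beta/p\qquad\text{whenever }\beta\leq p-1.
\end{equation}
If $\beta(\bw)=p$, then $\bw\neq\bo$ and so $\zeta_i(\bw)\geq1$. This forces $\kappa_i(\bw)=q$ and $\Psi(\bw)=q-1/q>p$. Finally, $\Psi(\bo)=\varphi(\bo)=q$. Thus $\Psi\geq\varphi$ everywhere, and $\Psi(\ba^*)>\varphi(\ba^*)$.

By $\nu_i\geq2$ and Lemma~\ref{lem:sum},
\[
\nu_iW_i=\nu_i\sum\tau(\Psi-\varphi)+\nu_i\sum\tau\varphi\geq\sum\tau E,
\]
where $E=2(\Psi-\varphi)+\varphi+\Delta\varphi$. By Lemma~\ref{lem:round}, it suffices to prove that $E\geq\Phi$ on $\Ap_i$, with strict inequality at $\ba^*$.

We have $E(\bo)=q\geq\Phi(\bo)$. For a generator $\ba$ we have $\Delta\varphi(\ba)=q-\varphi(\ba)$. Hence
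\[
E(\ba)=q+2\bigl(\Psi(\ba)-\varphi(\ba)\bigr)\geq q\geq\Phi(\ba),
\]
and the inequality is strict for $\ba=\ba^*$.

Now let $\bw$ have $\ell\geq2$ summands. Let $b_1,\dots,b_\ell$ be as in Lemma~\ref{lem:round}, and write
\[
z=p-\beta(\bw),\qquad \varepsilon=\Phi(\bw)-p\in\{0,1\}.
\]
Each $\bw-\ba^j$ is nonzero, so it has depth at most $p$. Together with Lemma~\ref{lem:round}, this gives
\begin{equation}\label{eq:b}
1\leq b_j\leq z\leq p,\qquad \sum_j(b_j+1)\geq z+2+\varepsilon.
\end{equation}

At depth $p-y$, the value of $\varphi$ is $p-1-y(y-1)/p$ if $1\leq y\leq p$, and $p$ if $y=0$. Therefore $\Delta\varphi(\bw)=\Sigma/p$, where
\[
\Sigma=\sum_j b_j(2z-1-b_j)+p\cdot|\{j\mid b_j=z\}|.
\]
Using \eqref{eq:gap} at $\bw$, we obtain
\[
E(\bw)\geq\frac{2(p-z)}p+p-1-\frac{z(z-1)}p+\frac\Sigma p
=p+1+\frac{\Sigma-z(z+1)}p .
\]
So it remains to prove
\begin{equation}\label{eq:goal}
\Sigma\geq z(z+1)-(1-\varepsilon)p.
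\end{equation}
There are three cases.

\smallskip
1) $z=1$. Every $b_j$ equals $z$, so $\Sigma=\ell p\geq2=z(z+1)$.

\smallskip
2) $z\geq2$ and some $b_j$ equals $z$. That index contributes $z(z-1)+p$ to $\Sigma$. Any other index contributes at least $2z-2$, because the concave function $b(2z-1-b)$ is at least $2z-2$ at both $b=1$ and $b=z$. Since $p\geq z\geq 2$, we get
\[
\Sigma\geq z(z+1)+p-2\geq z(z+1).
\]

3) $z\geq2$ and every $b_j\leq z-1$. For $1\leq b\leq z-1$,
\[
b(2z-1-b)-(z-1)(b+1)=(b-1)(z-1-b)\geq0.
\]
Hence \eqref{eq:b} gives
\[
\Sigma\geq(z-1)(z+2+\varepsilon)=z(z+1)-2+\varepsilon(z-1).
\]
This proves \eqref{eq:goal} when $\varepsilon=0$, since $p\geq2$. It also proves it when $\varepsilon=1$ and $z\geq3$. If $\varepsilon=1$ and $z=2$, then every $b_j=1$, and \eqref{eq:b} reads $2\ell\geq5$. So $\ell\geq3$ and $\Sigma=2\ell\geq6=z(z+1)$.
\end{proof}

\section{The Generalized Wilf Conjecture for GNS with a multiplicity vector}

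\begin{lemma}\label{lem:overlap}
If $d\geq2$, then $W_1+\cdots+W_d\leq d\,n(S)$.
\end{lemma}

\begin{proof}
For $\rho_1,\dots,\rho_d\in[0,1]$, the inequality of arithmetic and geometric means gives
\[
\prod_i\rho_i\leq\frac1d\sum_i\rho_i^d\leq\frac1d\sum_i\rho_i^2 .
\]
Apply this with $\rho_i=\zeta_i(\br)/\kappa_i(\br)$ in Lemma~\ref{lem:classes}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:apery}(3), Lemma~\ref{lem:overlap}, the Cauchy--Schwarz inequality and Proposition~\ref{prop:weighted},
\[
d\,e(S)n(S)\geq\Bigl(\sum_i\nu_i\Bigr)\Bigl(\sum_iW_i\Bigr)\geq\Bigl(\sum_i\sqrt{\nu_iW_i}\Bigr)^2\geq d^2c(S).
\]

Suppose that equality holds. Then $\nu_iW_i=c(S)$ for all $i$, so $\Ap_i\cap C(S)=\{\bo\}$ for all $i$. Parts (3) and (4) of Lemma~\ref{lem:apery} give $e(S)\geq d\,m(S)$, and hence $n(S)\leq c(S)/m(S)$.

On the other hand, $N(S)$ contains the $\prod_i\lceil c_i/m_i\rceil$ points of $C(S)$ that lie in $m_1\N\times\cdots\times m_d\N$. So each $m_i$ divides $c_i$, and $N(S)$ has no other elements. Thus $S$ has the stated form.

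Conversely, a semigroup of that form has $n(S)=c(S)/m(S)$. It is generated by the vectors $m_i\be_i$ together with the vectors $c_i\be_i+\br$ for $\br\in B\setminus\{\bo\}$. So $e(S)\leq d\,m(S)$, and equality holds.
\end{proof}

\begin{rem}
The assumption $d\geq2$ is used only for the inequality $\rho^d\leq\rho^2$ in Lemma~\ref{lem:overlap}.
\end{rem}

\section{Arbitrary Frobenius semigroups}

Without a multiplicity vector, a generator may belong to several of the sets $\Ap_i$, and its $i$-th coordinate may be much smaller than $m_i$. We therefore replace $m_i\be_i$ by an element that need not lie on the axis, and count pairs in $N(S)\times G(S)$ directly.

\begin{proof}[Proof of Theorem B]
For $(\by,\ba)\in N(S)\times G(S)$, let $l$ be the least positive integer with $\by+l\ba\notin C(S)$. Say that the pair has \emph{type} $i$ if $i$ is the only index $j$ with $y_j+la_j\geq c_j$. It suffices to find at least $c(S)/(2d)$ pairs of each type. Fix $i$, and put $D=d-1$.

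Write $\|\bx\|=\sum_{j\neq i}x_j/c_j$. Call $\bx$ \emph{flat} if $x_i>0$ and $\|\bx\|\leq Dx_i/c_i$. Let $\bu$ be a flat element of $S$ with $u_i$ as small as possible. Since $c_i\be_i\in S$ is flat, $\bu$ exists and $u_i\leq c_i$. Put
\[
P=\{\bp\in C(S)\mid p_i<u_i\},\qquad\text{so that}\quad |P|=\frac{u_i}{c_i}\,c(S).
\]

For each $\bp\in P$, fix a factorization of $c_i\be_i+\bp\in S$ into minimal generators. The $i$-th coordinates of its non-flat summands add up to at most $c_i\|\bp\|/D$. A flat summand $\ba$ has $a_i\geq u_i$, and hence $\lfloor a_i/u_i\rfloor\geq a_i/(2u_i)$. Let $K(\bp)$ be the sum of $\lfloor a_i/u_i\rfloor$ over the flat summands, counted with multiplicity. Then
\begin{equation}\label{eq:K}
K(\bp)\geq\frac{c_i}{2u_i}\Bigl(1-\frac{\|\bp\|}{D}\Bigr).
\end{equation}
Let $J(\bp)\leq\infty$ be the number of $k\in\N$ such that $p_j+ku_j<c_j$ for all $j\neq i$.

Take a flat summand $\ba$, an integer $l$ between $1$ and its multiplicity, and an integer $k$ with $0\leq k<\min\{\lfloor a_i/u_i\rfloor,J(\bp)\}$. Put
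\[
\bx=c_i\be_i+\bp+k\bu,\qquad \by=\bx-l\ba\in S.
\]
We have $c_i\leq x_i<c_i+a_i$, and $x_j<c_j$ for $j\neq i$. So $\by\in N(S)$, the first point of the sequence $\by,\by+\ba,\dots$ outside $C(S)$ is $\bx$, and $(\by,\ba)$ has type $i$.

The pair $(\by,\ba)$ determines $l$ and $\bx$. It then determines $k=\lfloor(x_i-c_i)/u_i\rfloor$ and $\bp$. Hence the number of pairs of type $i$ is at least
\[
T=\sum_{\bp\in P}\min\{K(\bp),J(\bp)\}.
\]

To estimate $T$, choose $\bp\in P$ uniformly. Put $\xi_j=1-(p_j+\theta_j)/c_j$ for $j\neq i$, where the $\theta_j$ are independent and uniform on $[0,1)$. The $\xi_j$ are then independent and uniform on the unit interval. Since $\bu$ is flat, we can choose real numbers $\lambda_j\geq u_jc_i/(u_ic_j)$ with $\sum_{j\neq i}\lambda_j=D$. For $0<h\leq1/D$, consider the event
\begin{equation}\label{eq:event}
\xi_j>h\lambda_j\ \text{ for all }j\neq i,\qquad\text{and}\qquad\sum_{j\neq i}\xi_j>2hD.
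\end{equation}
Its first condition gives $p_j+ku_j<c_j$ for all $k\leq hc_i/u_i$, so $J(\bp)\geq hc_i/u_i$. Its second condition and \eqref{eq:K} give $K(\bp)\geq hc_i/u_i$.

Put $v=hD$. The first condition in \eqref{eq:event} holds with probability at least $1-v$. The set where it holds and the second fails lies in a simplex of volume $v^D/D!$. So the event has probability at least $1-v-v^D/D!$. Integrating over $h$ gives
\[
T\geq\frac{c(S)}{D}\int_0^1\max\Bigl\{0,\;1-v-\frac{v^D}{D!}\Bigr\}\,dv.
\]
For $D=1$ the integral equals $1/4$. For $D\geq2$ it is at least
\[
\frac12-\frac1{(D+1)!}\geq\frac{D}{2(D+1)}.
\]
In both cases $T\geq c(S)/(2d)$.
\end{proof}

\section{Comparison with earlier results}

\begin{coro}\label{cor:units}
Let $d\geq2$. Every Frobenius GNS in $\N^d$ that contains all but one of $\be_1,\dots,\be_d$ satisfies the Generalized Wilf Conjecture.
\end{coro}

\begin{proof}
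The box $B$ lies on one axis, so $S\cap B=\{\bo\}$ and Theorem A applies.
\end{proof}

For example, let $Q\subsetneq\N$ be a numerical semigroup and let $q_2,\dots,q_d\in\N$. The GNS with hole set
\[
\{\bx\in\N^d\mid x_1\notin Q\text{ and }x_j\leq q_j\text{ for }j\geq2\}
\]
is shown to satisfy the conjecture in \cite[Proposition 5.6]{CDFFPU}, provided that $Q$ satisfies Wilf's conjecture. Corollary~\ref{cor:units} removes this condition.

The equality cases of Theorem A include the ordinary semigroups of \cite{CDFFPU}, where $m_i=c_i$ for all $i$, and the family in \cite[Proposition 5.4]{CDFFPU}. For $d=1$, Moscariello and Sammartano \cite[Question 8]{MS} asked whether equality holds only when $e(S)=2$ or $S=m\N\cup(qm+\N)$. Theorem A answers the corresponding question for Frobenius GNS with a multiplicity vector and $d\geq2$: only the analogue of the second family occurs.

By \cite[Proposition 5.3]{CDFFPU}, a GNS that satisfies the Generalized Wilf Conjecture also satisfies the Extended Wilf Conjecture of \cite{GMV}. So the latter holds for all the semigroups of Theorem A.

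\section{Concluding Remarks}

The last section of \cite{CDFFPU} asks how large $e(S)n(S)-d\,c(S)$ is. In the setting of Theorem A, short generators force a stronger inequality.

\begin{prop}
Let $S\subseteq\N^d$ be a Frobenius GNS with a multiplicity vector, and let $1\leq k\leq d$. Suppose that $a_i\leq c_i/k$ for all $\ba\in G(S)$ and all $i$. Then
\[
n(S)\geq\frac{kd}{4\,(kd+8e(S))}\;c(S).
\]
In particular, if $k=d$ and $e(S)\geq d^2$, then $e(S)n(S)\geq d^2c(S)/36$.
\end{prop}

\begin{proof}
Fix $i$ and use the notation of Section 2. Since $m_i\leq c_i/k$, we have $q\geq k$, so $s=\lceil q/k\rceil\leq2q/k$. Put
\[
\theta_i=\min\{\beta/q,\,1/k\},\qquad\varphi=\min\{\beta,2s\}\leq4q\theta_i .
\]
In Lemma~\ref{lem:round} we now have $b_j\leq s$ and $a^j_i\leq2b_jm_i$. From $c_i\leq\beta m_i+w_i$ we get $q\leq\beta+2\sum_jb_j$.

If $\beta\leq s$, it follows that $\varphi+\Delta\varphi=\beta+\sum_jb_j\geq q/2$. If $\beta>s$, then $\varphi+\Delta\varphi\geq0$ and $k\theta_i=1$. So Lemma~\ref{lem:sum} gives
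\[
(k+8\nu_i)\sum\tau\theta_i\geq\sum\tau=\frac{m_i}{c_i}\,c(S).
\]
Regard $\theta_i$ as a function on $B$. Since $\kappa_i\geq\lfloor c_i/m_i\rfloor\geq c_i/(2m_i)$,
\[
\sum_{\br\in B}\kappa(\br)\theta_i(\br)\geq\frac{c(S)}{2(k+8\nu_i)}.
\]

Next, $\zeta_i/\kappa_i\leq1-\theta_i$, and $x=\frac kd\sum_i\theta_i$ satisfies $x\leq\min\{1,\sum_i\theta_i\}$. Hence $1-\prod_i\zeta_i/\kappa_i\geq1-\exp(-x)\geq x/2$. Lemma~\ref{lem:classes}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:apery}(3) now give
\[
n(S)\geq\frac{k\,c(S)}{4d}\sum_{i=1}^d\frac1{k+8\nu_i}\geq\frac{kd\;c(S)}{4(kd+8e(S))}.\qedhere
\]
\end{proof}

Our arguments do not reach Wilf's conjecture itself. They also do not give the sharp inequality for Frobenius GNS without a multiplicity vector, so they prove only part of \cite[Conjecture 1.8]{CDFFPU}. By Theorem A, a Frobenius counterexample with $d\geq2$ would have to contain a nonzero element $\bs$ with $s_i<m_i$ for every $i$.

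\end{document}
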